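\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\der}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\mcl}{\mathcal}
\newcommand{\bu}{{\bf u}}
\newcommand{\bp}{{\bf p}}
\newcommand{\iu}{u_{\infty}}
\newcommand{\irho}{\rho_{\infty}}
\newcommand{\tw}{\theta_w}
\newcommand{\st}{{\rm st}}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\title[Existence and convexity of detached shocks]{Detached shocks past a blunt body: a short existence proof and the threshold for convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

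\begin{abstract}
A theorem of Bae and Xiang states that steady potential flow of large Mach number past a blunted wedge admits a detached shock at any prescribed distance $d_0$ from the nose, with the strong oblique shock as its far field, and that this shock is convex. We prove the existence statement, with all of its estimates, by one application of the contraction principle. Its only linear ingredient is a Dirichlet problem for the Laplacian. The convexity statement needs a correction. Let $b_0>0$ be the distance from the nose to the vertex of the unblunted wedge. Using the Legendre transform of the stream function, we prove that the shock is convex if $d_0\ge b_0$. If $d_0<b_0$, we prove that no shock satisfying the estimates of the theorem is convex at large Mach number.
\end{abstract}

\keywords{blunt body, detached shock, potential flow, free boundary problem, convexity, Legendre transform}
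\subjclass[2020]{35J62, 35Q31, 35R35, 76H05, 76L05}
\maketitle

\section{The detached shock problem and its background}

Fix $\gamma>1$ and $B_0>0$. In steady planar irrotational flow of a polytropic gas, the density $\rho$ and the velocity $\bu=(u_1,u_2)$ obey
\begin{equation}\label{euler}
{\rm div}(\rho\bu)=0,\qquad \der_{x_1}u_2-\der_{x_2}u_1=0,\qquad
\frac12|\bu|^2+\frac{\rho^{\gamma-1}}{\gamma-1}=B_0 .
\end{equation}
The Mach number is $M=|\bu|/\rho^{(\gamma-1)/2}$. The obstacle is obtained by rounding off the wedge $W_0=\{x_1\ge|x_2|\cot\tw\}$, where $0<\tw<\frac\pi2$.

\begin{definition}\label{def-body}
Let $h_0>0$, and let $b\in C^3(\R)$ be an even function such that $b'>0$ and $b''\ge0$ on $(0,\infty)$, and $b(t)=t\cot\tw$ for $t\ge h_0$. We call $W_b=\{x_1\ge b(x_2)\}$ a \emph{blunt body}, and write $b_0=b(0)$.
\end{definition}

Since $(b-tb')'=-tb''$ and $b'(0)=0<b'(h_0)$, we have
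\begin{equation}\label{star}
b(t)-tb'(t)=\int_t^\infty\tau b''(\tau)\,d\tau\ge0\quad\text{for }t\ge0,\qquad\text{and}\qquad b_0>0 .
\end{equation}
By symmetry, the flow need only be described for $x_2\ge0$.

\medskip
\noindent\textbf{Problem I.} \emph{Given $d_0>0$ and a uniform supersonic stream $(\irho,\iu,0)$, find an entropy solution of \eqref{euler} in $\{x_2>0\}\setminus W_b$ whose shock leaves the axis at $(b_0-d_0,0)$, and decide whether the shock is convex.}

\medskip
\noindent\textbf{\emph{Earlier work.}}
Attached shocks at the sharp wedge $W_0$ are classical \cite{CF}. Detached shocks in front of $W_0$, in a bounded domain, were studied in \cite{CCJ}. Problem I was treated at large Mach number by Bae and Xiang \cite{BX}, whose Theorem 2.13 is the subject of this paper. For existence, they truncate the domain, derive corner estimates uniform in the truncation, use two nested Schauder fixed point arguments, and pass to a limit. For convexity, they study the extrema of both velocity components and of the speed, building on \cite{CFX}.

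More recently, Elling \cite{E} constructed bow shocks of weak type for certain convex bodies. He also points out that flows of strong type fall into two cases, in one of which the velocity map is not injective, and he leaves their study to later work. The dichotomy found below is of a similar kind.

\medskip
\noindent\textbf{\emph{Results and method.}}
We prove the existence part of the theorem of \cite{BX} in full. Its convexity part is stated there for every $d_0>0$, and in that generality it is false. We prove it for $d_0\ge b_0$ and disprove it for every $d_0<b_0$.

The existence proof rests on a normalization. Divide the stream function by the incoming mass flux $m=\irho\iu$, and divide the displacement of the shock by $m$ as well. The problem then becomes an $O(m)$ perturbation of a \emph{linear} problem in a fixed domain. After reflection across the axis this domain has no corners, and there is no need to truncate it.

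The convexity proof uses one family of solutions of the linearized equation, generated by the dilations about points of the axis. On the shock and on the body, the sign of such a solution tells on which side of the centre of dilation the tangent line meets the axis.

The stream function formulation, the weighted norms and the barrier $(1+x_2)^\beta$ are taken from \cite{BX}. The use of dilations for star-shaped obstacles is an old idea of free streamline theory; see \cite{G}. Following sublevel sets across the subsonic region is akin to the arguments of \cite{BX,CFX,E}. No result of these papers is used in our proofs.

\smallskip
The main theorem is stated in Section \ref{sec-prelim}. Section \ref{sec-stream} reduces its existence part to a free boundary problem, which is solved in Section \ref{sec-fbp}. Sections \ref{sec-convex} and \ref{sec-nonconvex} treat the cases $d_0\ge b_0$ and $d_0<b_0$.

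\section{Preliminaries and the main theorem}\label{sec-prelim}

Throughout, $d_0>0$ and $\alpha,\beta\in(0,1)$ are fixed, and
\[
a:=b_0-d_0,\qquad \kappa:=\tan\tw,\qquad \rho_0:=((\gamma-1)B_0)^{\frac1{\gamma-1}} .
\]
Constants may depend on the fixed data $(\gamma,B_0,b,d_0,\alpha,\beta)$, but never on the incoming Mach number $1/\eps$. By Bernoulli's law,
\[
\iu^2=\frac{2(\gamma-1)B_0}{\gamma-1+2\eps^2},\qquad \irho=(\eps\iu)^{\frac2{\gamma-1}} .
\]
Hence $\iu\to\sqrt{2B_0}$ and $m:=\irho\iu\to0$ as $\eps\to0$.

\subsection{Entropy solutions}
For $f\in C^1([0,\infty))$ with $f<b$, let
\[
\Om_f:=\{x: f(x_2)<x_1<b(x_2),\ x_2>0\}.
\]
The boundary of $\Om_f$ consists of the \emph{shock} $x_1=f(x_2)$, a segment of the \emph{axis} $x_2=0$, and the \emph{body} $x_1=b(x_2)$.

\begin{definition}
An \emph{entropy solution with shock $f$} equals the incoming state for $x_1<f(x_2)$. In $\Om_f$ it is a bounded $C^1$ solution of \eqref{euler}, continuous up to the boundary, with $\bu$ tangent to the axis and to the body. On the shock, with $\bu_\infty=(\iu,0)$ and $\nu=(1,-f')$, it satisfies
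\begin{gather}
(\rho\bu-\irho\bu_\infty)\cdot\nu=0,\qquad(\bu-\bu_\infty)\cdot(f',1)=0,\label{RH}\\
\rho>\irho,\qquad 0<\bu\cdot\nu<\bu_\infty\cdot\nu .\label{entropy}
\end{gather}
\end{definition}

Because $\bu_\infty\cdot\nu=\iu>0$, the last two inequalities in \eqref{entropy} follow from $\rho>\irho$ and \eqref{RH}.

\subsection{The strong shock past $W_0$}
For a constant state with velocity $u(1,\kappa)$, $0<u<\iu$, behind a line of slope $f'=s$, the conditions \eqref{RH} read
\[
s=\frac{\kappa u}{\iu-u},\qquad \rho u(1-\kappa s)=m,
\]
where $\rho$ is given by Bernoulli's law. The \emph{strong shock} is the solution with the smallest $u$. The expression $\rho u(1-\kappa s)$ is a smooth function of $(u,\iu)$ near $(0,\sqrt{2B_0})$. At $u=0$ it vanishes and has $u$-derivative $\rho_0>0$. So for small $\eps$ the strong shock exists and has $u=O(m)$. We denote its state by $(\rho_\st,\bu_\st)$ and from now on reserve $s$ for its slope. Then
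\begin{equation}\label{strong}
s=O(m),\qquad \rho_\st\bu_\st=mk(1,\kappa),\qquad k:=\frac1{1-\kappa s}=1+O(m).
\end{equation}
We set $f_0(t):=a+st$.

\subsection{Weighted norms and elliptic tools}
Let $\wt x:=1+|x_2|$. For a function on a planar region $E$, or a function of $x_2$ on an interval $E$, define
\begin{align*}
\|w\|_{j,\alpha,E}^{(\mu)}:={}&\sum_{i=0}^j\sup_E\wt x^{i+\mu}|D^iw|\\
&+\sup_{x\ne x'}\min\{\wt x,\wt{x'}\}^{j+\alpha+\mu}\frac{|D^jw(x)-D^jw(x')|}{|x-x'|^\alpha}.
\end{align*}
Let $X^j_\mu(E)$ be the Banach space with norm $\|\cdot\|^{(-\mu)}_{j,\alpha,E}$, so that $\mu$ is the order of growth. We only use $\mu\le j$. In that case, restricting the last supremum to $|x-x'|\le\frac14\wt x$ gives an equivalent norm. The Leibniz and chain rules therefore give the following facts in the regions used below.
\begin{itemize}
\item[(N1)] Differentiation $X^j_\mu\to X^{j-1}_{\mu-1}$, the inclusion $X^j_\mu\to X^{j-1}_\mu$, and multiplication $X^j_\mu\times X^j_{\mu'}\to X^j_{\mu+\mu'}$ are bounded.
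\item[(N2)] Let $F$ be smooth on a closed ball, and let $z,\tilde z$ take values in that ball and range over a bounded set of $X^1_0$. Then
\[
\|F(z)\|_{X^1_0}\le C,\qquad \|F(z)-F(\tilde z)\|_{X^1_{\beta-1}}\le C\|z-\tilde z\|_{X^1_{\beta-1}} .
\]
\end{itemize}
For the last bound, write $F(z)-F(\tilde z)=\int_0^1DF(\tilde z+\tau(z-\tilde z))\,d\tau\cdot(z-\tilde z)$.

From \cite{GT} we use the solvability of Poisson's equation in bounded Lipschitz domains (Theorem 4.3), and the interior and boundary Schauder theory (Corollaries 6.3 and 6.7, Theorem 6.17, Lemma 6.18). We also use the strong maximum principle and Hopf's lemma (Theorem 3.5, Lemma 3.4) in the following form. Suppose that $w\ge0$, $w\not\equiv0$, solves in a connected open set a uniformly elliptic homogeneous equation with bounded coefficients and no zeroth order term. Then $w>0$ there, and $w$ has positive inward normal derivative at each $C^2$ boundary point where it is $C^1$ and vanishes.

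The next lemma handles unboundedness. Repeated indices are summed.

\begin{lemma}\label{lem-PL}
Let $O\subset\{x_2>0\}$ be open, with $O\cap\{x_2<n\}$ bounded for every $n$. Let $L=a_{ij}\der_{ij}+\ell_i\der_i$ be elliptic in $O$, with $a_{22}\ge\frac12$ and $|\ell_2|\le\frac{1-\beta}{8}\wt x^{-1}$. If $w\in C^2(O)\cap C(\ol O)$ satisfies $Lw=0$ and $w\le C\wt x^\beta$ in $O$, and $w\le0$ on $\der O$, then $w\le0$ in $O$.
\end{lemma}

\begin{proof}
The function $V=(1+x_2)^{(1+\beta)/2}$ satisfies $LV<0$. For $\eta>0$, the function $w-\eta V$ thus has no interior maximum. It is negative on $\der O$ and for large $x_2$, so it is negative in $O$. Let $\eta\to0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm-main}
Fix $\gamma>1$, $B_0>0$, a blunt body $W_b$, $d_0>0$ and $\alpha,\beta\in(0,1)$.
\begin{itemize}
\item[(a)] \emph{(Existence)} There are $\bar\eps,C>0$ such that, for $0<\eps\le\bar\eps$, there is an entropy solution $(\rho,\bu)$ with a shock $f$ for which
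\begin{itemize}
\item[(i)] $f(0)=b_0-d_0$;
\item[(ii)] $b-f\ge d_0/2$ on $[0,\infty)$;
\item[(iii)] $(\rho,\bu)\to(\rho_\st,\bu_\st)$ as $|x|\to\infty$ in $\Om_f$, and $f'(t)\to s$ as $t\to\infty$;
\item[(iv)] $\|f-f_0\|^{(-\beta)}_{2,\alpha,(0,\infty)}+\|\bu-\bu_\st\|^{(1-\beta)}_{1,\alpha,\Om_f}\le Cm$;
\item[(v)] $M\le\frac12$ in $\ol{\Om_f}$.
\end{itemize}
\item[(b)] \emph{(Convexity)} If $d_0\ge b_0$, there is $\hat\eps\in(0,\bar\eps]$ such that this solution has $f''\ge0$ on $(0,\infty)$ for $0<\eps\le\hat\eps$.
\item[(c)] \emph{(Non-convexity)} If $d_0<b_0$, then for every $K>0$ there is $\eps_*>0$ with the following property. For $0<\eps\le\eps_*$, every entropy solution that satisfies \emph{(i)}, and \emph{(iv)} with $C=K$, has $f''<0$ somewhere.
\end{itemize}
\end{theorem}

\begin{remark}
The quantity $\mathfrak q_\gamma(\eps)$ in the estimates of \cite{BX} is a fixed multiple of $m$. So part (a) is \cite[Theorem 2.13(a)]{BX}, with an arbitrary H\"older exponent. As there, $\beta$ is fixed before the constants are chosen; Remark \ref{rem-beta} shows that $C$ must in general depend on it. Part (b) is \cite[Theorem 2.13(b)]{BX} for $d_0\ge b_0$. Part (c) shows that the latter statement fails for $0<d_0<b_0$. By \eqref{star}, this range is nonempty for every blunt body.
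\end{remark}

\section{Formulation by a normalized stream function}\label{sec-stream}

By the implicit function theorem, the equation $\frac{\xi}{2\rho^2}+\frac{\rho^{\gamma-1}}{\gamma-1}=B_0$ has a unique solution $\rho=\hat\rho(\xi)$ near $\rho_0$ for small $|\xi|$, and $\hat\rho$ is smooth. We look for a flow of the form
\begin{equation}\label{ansatz}
\rho=\hat\rho(m^2|\nabla\Psi|^2),\qquad\rho\bu=m(\Psi_{x_2},-\Psi_{x_1}).
\end{equation}
For $\bp=(p_1,p_2)$ with $m|\bp|$ small, put
\[
A_{ij}(\bp):=\delta_{ij}-2m^2\frac{\hat\rho'}{\hat\rho}(m^2|\bp|^2)\,p_ip_j,\qquad
S(\bp):=\frac{-p_1}{\iu\hat\rho(m^2|\bp|^2)-mp_2}.
\]

\begin{problem}\label{prob-fbp}
Find $f<b$ with $f(0)=a$, and $\Psi\in C^2(\ol{\Om_f})$, such that
\begin{align}
&A_{ij}(\nabla\Psi)\Psi_{x_ix_j}=0&&\text{in }\Om_f,\label{eq-pde}\\
&\Psi=0&&\text{on the axis and the body},\label{eq-wall}\\
&\Psi=x_2,\qquad f'=mS(\nabla\Psi)&&\text{on the shock}.\label{eq-shock}
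\end{align}
\end{problem}

Under \eqref{ansatz}, the first and third equations in \eqref{euler} hold identically. The second one is ${\rm div}(\nabla\Psi/\rho)=0$, which is \eqref{eq-pde}. With the normalization $\Psi(a,0)=0$, the slip condition is \eqref{eq-wall}, and the two conditions in \eqref{RH} are the two conditions in \eqref{eq-shock}.

By \eqref{strong}, the strong shock corresponds to $f_0$ and
\begin{equation}\label{Psi0}
\Psi_0(x):=k\bigl(x_2-\kappa(x_1-a)\bigr)=x_2-k\kappa\bigl(x_1-f_0(x_2)\bigr).
\end{equation}
The pair $(f_0,\Psi_0)$ satisfies \eqref{eq-pde} and \eqref{eq-shock} exactly. Moreover, $\Psi_0$ equals the constant $k\kappa a$ on the part $x_2\ge h_0$ of the body.

\begin{theorem}\label{thm-fbp}
For small $\eps$, Problem \ref{prob-fbp} has a solution with $b-f\ge d_0/2$ and
\begin{equation}\label{est}
\|f-f_0\|_{X^2_\beta(0,\infty)}\le Cm,\qquad\|\Psi-\Psi_0\|_{X^2_\beta(\Om_f)}\le C .
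\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}\,(a) from Theorem \ref{thm-fbp}]
Define $(\rho,\bu)$ by \eqref{ansatz}. As $\nabla\Psi$ is uniformly bounded, $|\bu|\le Cm$ and $\rho=\rho_0+O(m^2)$. For small $\eps$ this gives (v) and $\rho>\irho$, so we have an entropy solution. Properties (i) and (ii) are part of Theorem \ref{thm-fbp}. The velocity is $m$ times a smooth function of $\nabla\Psi$, so (iv) follows from \eqref{est} and (N2). Finally, (iv) implies (iii), since $\beta<1$ and $|x|\le C\wt x$ in $\Om_f$.
\end{proof}

\section{The free boundary problem in a fixed domain (Proof of Theorem \ref{thm-fbp})}\label{sec-fbp}

We work on both sides of the axis, in the domain
\[
D:=\{y\in\R^2:a<y_1<b(y_2)\},
\]
and write $D^+:=D\cap\{y_2>0\}$. The words \emph{odd} and \emph{even} refer to $y_2$. The width $b(y_2)-a$ is comparable to $\wt y$, so
\[
\chi(y):=\frac{b(y_2)-y_1}{b(y_2)-a}\in X^2_0(D).
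\]

\subsection{The linear problem}
Define the Banach spaces
\begin{align*}
\mcl X&:=\{(v,g)\in X^2_\beta(D)\times X^2_\beta(\R): v\text{ odd},\ g\text{ even},\ g(0)=0\},\\
\mcl Y&:=\{\text{odd elements of }X^0_{\beta-2}(D)\times X^2_\beta(\R)\times X^2_\beta(\R)\times X^1_{\beta-1}(\R)\}.
\end{align*}
With $t$ denoting the variable on $\R$, let
\[
\mcl L(v,g):=\Bigl(\Delta v,\ v(a,t),\ v(b(t),t),\ g'(t)+\frac{v_{y_1}(a,t)}{\rho_0\iu}\Bigr).
\]

\begin{lemma}\label{lem-linear}
The operator $\mcl L:\mcl X\to\mcl Y$ is invertible, and $\|\mcl L^{-1}\|\le C$ for small $\eps$.
\end{lemma}

\begin{proof}
Let $(F,h_1,h_2,h_3)\in\mcl Y$. Once $v$ is known, $g$ is determined by integration from $t=0$, and $\|g\|_{X^2_\beta}\le C(\|h_3\|_{X^1_{\beta-1}}+\|v\|_{X^2_\beta})$ because $\beta>0$. Uniqueness of $v$ follows from Lemma \ref{lem-PL} in $D^+$. After subtracting $\chi h_1+(1-\chi)h_2$ from $v$, it remains to solve $\Delta v=F$ with $v=0$ on $\der D$.

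Let $v_n$ solve this equation in $D_n=D\cap\{|y_2|<n\}$ with zero boundary values. It is odd, so it vanishes on the axis. Since $\Delta(1+y_2)^\beta=-\beta(1-\beta)(1+y_2)^{\beta-2}$, comparison in the upper half of $D_n$ gives
\[
|v_n(y)|\le\frac{\|F\|_{X^0_{\beta-2}}}{\beta(1-\beta)}\wt y^\beta .
\]
For $r\ge1$, the lateral sides of $r^{-1}(D\cap\{r/4<\wt y<4r\})$ are uniformly $C^{2,\alpha}$ and uniformly separated. The Schauder estimates for $r^{-\beta}v_n(r\,\cdot)$ on these sets give $\|v_n\|_{X^2_\beta(D_{n/8})}\le C\|F\|_{X^0_{\beta-2}}$ for large $n$. A subsequence converges locally in $C^2$ to the required solution.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{thm-fbp}]
There are four steps.

\textbf{1.} \emph{Change of variables.} Let $W=(U,G)$ range over a bounded set of $X^2_1(D)\times X^2_1(\R)$, with $U$ odd, $G$ even and $G(0)=0$. Put
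\begin{equation}\label{T}
f:=a+mG,\qquad J(y):=\chi(y)G(y_2),\qquad T_G(y):=(y_1+mJ(y),y_2).
\end{equation}
Then $z:=(\nabla U,\nabla J)$ is bounded in $X^1_0(D)$. For small $m$,
\begin{equation}\label{gap}
\frac{b-f}{b-a}=1+mJ_{y_1}\ge\frac12 ,
\end{equation}
and $T_G$ maps $D$ diffeomorphically onto $\{f(x_2)<x_1<b(x_2)\}$. It preserves the weight, and $\|DT_G-I\|_{X^1_0}\le Cm$. So composition with $T_G$ or its inverse changes $X^2_\beta$ norms by at most a bounded factor.

Let $\Psi:=U\circ T_G^{-1}$, and define
\[
\mcl F(W):=\Bigl(\bigl(A_{ij}(\nabla\Psi)\Psi_{x_ix_j}\bigr)\circ T_G,\ \ U(a,t)-t,\ \ U(b(t),t),\ \ G'(t)-S\bigl(\nabla\Psi(f(t),t)\bigr)\Bigr).
\]
All four components are odd. If $\mcl F(W)=0$, then the restriction of $(f,\Psi)$ to $x_2\ge0$ solves Problem \ref{prob-fbp}, the condition on the axis being a consequence of oddness.

\textbf{2.} \emph{The nonlinear terms are $O(m)$.} The chain rule reads
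\[
\nabla_x=\nabla_y-\frac{m\nabla J}{1+mJ_{y_1}}\,\der_{y_1}.
\]
Thus $\nabla\Psi\circ T_G$ is a smooth function of $(m,z)$, and $D^2\Psi\circ T_G$ is linear in $\nabla z$ with coefficients smooth in $(m,z)$. At $m=0$ these reduce to $\nabla U$ and $D^2U$, while $A_{ij}=\delta_{ij}$ and $S(\bp)=-p_1/(\rho_0\iu)$. Taylor's formula in $m$ therefore gives
\begin{gather*}
\mcl F(W)=\mcl LW-(0,t,0,0)+m\,\mcl N(W),\\
\mcl N(W)=\bigl(N_{ij}(z)\,\der_{y_j}z_i,\ 0,\ 0,\ N_0(z)|_{y_1=a}\bigr),
\end{gather*}
where $N_{ij}$ and $N_0$ are smooth in $z$, uniformly in the parameters $m$ and $\iu$.

Let $\tilde W$ be a second pair in the bounded set, with $W-\tilde W\in\mcl X$. Then $\|z-\tilde z\|_{X^1_{\beta-1}}\le C\|W-\tilde W\|_{\mcl X}$. In the identity
\[
N_{ij}(z)\der_jz_i-N_{ij}(\tilde z)\der_j\tilde z_i=N_{ij}(z)\,\der_j(z_i-\tilde z_i)+\bigl(N_{ij}(z)-N_{ij}(\tilde z)\bigr)\,\der_j\tilde z_i ,
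\]
the first product belongs to $X^0_0\cdot X^0_{\beta-2}$ and the second to $X^0_{\beta-1}\cdot X^0_{-1}$. By (N1) and (N2),
\begin{equation}\label{lip}
\|\mcl N(W)-\mcl N(\tilde W)\|_{\mcl Y}\le C\|W-\tilde W\|_{\mcl X},
\end{equation}
with $C$ depending on the bounded set.

\textbf{3.} \emph{Contraction.} Fix a smooth odd function $\zeta$ with $\zeta(t)=1$ for $t\ge h_0$. Define $W_*=(U_*,G_*)$ by
\[
G_*(t):=\frac sm\,t\,\zeta(t),\qquad
U_*(y):=k\Bigl(y_2-\kappa\,\zeta(y_2)\bigl(y_1+m\chi(y)G_*(y_2)-a\bigr)\Bigr).
\]
By \eqref{strong}, $W_*$ is bounded in $X^2_1\times X^2_1$ uniformly in $\eps$. For $y_2\ge h_0$ it represents the strong shock: $a+mG_*=f_0$ and $U_*=\Psi_0\circ T_{G_*}$. Hence $\mcl F(W_*)=(0,0,k\kappa a,0)$ there, and so $\|\mcl F(W_*)\|_{\mcl Y}\le C$. By Lemma \ref{lem-linear}, $\|\mcl L^{-1}\mcl F(W_*)\|_{\mcl X}\le C_0$ for a constant $C_0$.

For $w\in\mcl X$, the equation $\mcl F(W_*+w)=0$ is equivalent to
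\[
w=-\mcl L^{-1}\mcl F(W_*)-m\,\mcl L^{-1}\bigl(\mcl N(W_*+w)-\mcl N(W_*)\bigr).
\]
By \eqref{lip}, for small $m$ the right side is a contraction of the ball $\|w\|_{\mcl X}\le C_0+1$ into itself. Let $w=(v,g)$ be its fixed point, and let $(U,G)=W_*+w$.

\textbf{4.} \emph{Estimates.} We have
\[
\frac{f-f_0}m=g+\Bigl(G_*-\frac sm\,t\Bigr),\qquad
(\Psi-\Psi_0)\circ T_G=v+k\kappa m\chi g+\bigl(U_*-\Psi_0\circ T_{G_*}\bigr).
\]
The last bracket in each formula vanishes for $y_2\ge h_0$ and is uniformly bounded in $C^{2,\alpha}$ for $0\le y_2\le h_0$. This proves \eqref{est}. The bound $b-f\ge d_0/2$ follows from \eqref{gap}.
\end{proof}

\section{Convexity for $d_0\ge b_0$ (Proof of Theorem \ref{thm-main}\,(b))}\label{sec-convex}

Let $(f,\Psi)$ be the solution from Theorem \ref{thm-fbp}, with $\eps$ small. Write
\[
\Om:=\Om_f,\qquad P(t):=(f(t),t),\qquad\sigma:=-\Psi_{x_1},\qquad e(t):=f(t)-tf'(t).
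\]
The tangent to the shock at $P(t)$ meets the axis at $(e(t),0)$. Since $e'=-tf''$, we must show that $e$ is nonincreasing.

By interior regularity, $\Psi$ is smooth in $\Om$. Consider
\[
\mcl A:=A_{ij}(\nabla\Psi)\der_{ij},\qquad
\mcl B:=\mcl A+\frac{\der A_{ij}}{\der p_l}(\nabla\Psi)\,\Psi_{x_ix_j}\der_l .
\]
By \eqref{est}, $A_{ij}=\delta_{ij}+O(m^2)$, and the first order coefficients of $\mcl B$ are $O(m^2\wt x^{\beta-2})$. So Lemma \ref{lem-PL} applies to both operators on every open subset of $\Om$. Equation \eqref{eq-pde} and its derivatives give $\mcl A\Psi=0$ and $\mcl B\Psi_{x_l}=0$.

\begin{lemma}\label{lem-sigma}
We have $\sigma\ge0$ in $\ol\Om$, and $\sigma(P(t))>0$ for $t>0$.
\end{lemma}

\begin{proof}
The functions $-\Psi$ and $\Psi-x_2$ are annihilated by $\mcl A$ and are nonpositive on $\der\Om$. By the two formulas in \eqref{Psi0} and by \eqref{est}, both are at most $C\wt x^\beta$ in $\Om$. Lemma \ref{lem-PL} gives $0\le\Psi\le x_2$.

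The first inequality gives $\sigma\ge0$ on the body. The second, together with Hopf's lemma for $x_2-\Psi\not\equiv0$, gives $\sigma(P(t))>0$ for $t>0$. On the axis $\sigma=0$. As $\sigma$ is bounded and $\mcl B\sigma=0$, Lemma \ref{lem-PL} gives $\sigma\ge0$ in $\Om$.
\end{proof}

For $c\in\R$, we introduce the Legendre transform centred at $(c,0)$:
\[
Z_c:=\Psi-(x_1-c)\Psi_{x_1}-x_2\Psi_{x_2}\ \in\ C^1(\ol\Om).
\]

\begin{lemma}\label{lem-Z}
We have $\mcl BZ_c=0$ and $Z_c=O(\wt x^\beta)$ in $\Om$. Moreover,
\begin{equation}\label{shift}
Z_{c'}=Z_c+(c-c')\sigma ,
\end{equation}
and, with $t=x_2$,
\begin{equation}\label{Zbdry}
Z_c=\begin{cases}
\sigma\cdot(e(t)-c)&\text{on the shock},\\
\sigma\cdot(b(t)-tb'(t)-c)&\text{on the body},\\
0&\text{on the axis}.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=(x_1-c,x_2)$. Then $\nabla Z_c=-D^2\Psi\,\xi$, and hence $\mcl BZ_c=-\mcl A\Psi-\xi_l\,\mcl B\Psi_{x_l}=0$. The affine function $\Psi_0$ contributes a constant to $Z_c$, so the growth bound follows from \eqref{est}.

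Formula \eqref{shift} and the value on the axis are immediate. If $\Psi=\lambda x_2$ along a curve $x_1=\phi(x_2)$, with $\lambda$ constant, then $\Psi_{x_2}=\lambda+\phi'\sigma$ and $Z_c=\sigma\cdot(\phi-x_2\phi'-c)$ on that curve. Take $(\phi,\lambda)=(f,1)$ and $(b,0)$.
\end{proof}

For $t>0$, we call an open set $O\subset\Om$ \emph{adjacent to} $P(t)$ if it contains all points of $\Om$ sufficiently close to $P(t)$.

\begin{lemma}\label{lem-touch}
Let $O\subset\Om$ be open, connected and adjacent to $P(t)$, and let $c=e(t)$. If $Z_c\ge0$ on $\der O$, or if $Z_c\le0$ on $\der O$, then $Z_c\equiv0$ in $O$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-PL}, $Z_c$ has one sign in $O$. By \eqref{Zbdry} and Lemma \ref{lem-sigma}, $e$ then has a local extremum at $t$. Thus $f''(t)=0$.

Put $\bp=\nabla\Psi\circ P$. By \eqref{eq-shock}, we have $(f',1)\cdot\bp=1$ and $f'=mS(\bp)$. Differentiating at $t$ gives
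\[
(f',1)\cdot\bp'=0,\qquad\nabla S(\bp)\cdot\bp'=0 .
\]
The vectors $(f',1)=(0,1)+O(m)$ and $\nabla S=(-1/(\rho_0\iu),0)+O(m)$ are independent, so $\bp'(t)=0$. In other words, $D^2\Psi(P(t))$ annihilates the tangent to the shock, and is therefore a multiple of $\nu\otimes\nu$. By \eqref{eq-pde} and ellipticity, it is zero.

Hence $Z_c$ and $\nabla Z_c$ both vanish at $P(t)$. Hopf's lemma forces $Z_c\equiv0$ in $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}\,(b)]
Here $a\le0$. Suppose, for a contradiction, that $e'(t_2)>0$ for some $t_2>0$.

\textbf{1.} By \eqref{eq-shock} and Lemma \ref{lem-sigma}, $f'(0)=0$ and $f'>0$ on $(0,\infty)$. So $(f(t)-a)/t$ is positive and tends to $0$ as $t\to0$. Its derivative is $(a-e(t))/t^2$. Therefore $e<a=e(0)$ somewhere in $(0,t_2)$.

Let $t_1$ be the largest point at which $e$ attains its minimum $c_1$ over $[0,t_2]$. Then $0<t_1<t_2$, and we can choose $c$ with
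\[
c_1<c<\min\{a,e(t_2)\}.
\]
Since $Z_c(P(t_1))<0$, one component $O$ of $\{x\in\Om:Z_c(x)<0\}$ is adjacent to $P(t_1)$. We have $Z_c=0$ on $\der O\cap\Om$ and on the axis. On the body $Z_c\ge0$, by \eqref{star}, \eqref{Zbdry} and $c<0$. Thus every point of $\der O$ at which $Z_c<0$ lies on the shock.

\textbf{2.} We claim that $P(t_3)\in\der O$ and $Z_c(P(t_3))<0$ for some $t_3>t_2$.

If not, then at each point of $\der O$ either $Z_c\ge0$, or the point is $P(t)$ with $t\le t_2$. In the first case $Z_{c_1}\ge0$ by \eqref{shift}, and in the second case $Z_{c_1}\ge0$ by \eqref{Zbdry}. Lemma \ref{lem-touch} gives $Z_{c_1}\equiv0$ in $O$. Then $e\equiv c_1$ near $t_1$, contrary to the choice of $t_1$. This proves the claim.

\textbf{3.} The connected open set $O$ is adjacent to both $P(t_1)$ and $P(t_3)$. Join these points by a simple arc $\Gamma$ that lies in $O$ except for its endpoints. Then $Z_c<0$ on $\Gamma$. Together with $P([t_1,t_3])$, the arc bounds a Jordan domain $O'$. Since $\R^2\setminus\ol\Om$ is connected and unbounded, $O'\subset\Om$. Hence $O'$ is adjacent to $P(t)$ for every $t\in(t_1,t_3)$.

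Let $c_2:=\max_{[t_1,t_3]}e$. As $c_2\ge e(t_2)>c>\max\{e(t_1),e(t_3)\}$, this maximum is attained in $(t_1,t_3)$. On $P([t_1,t_3])$ we have $Z_{c_2}\le0$ by \eqref{Zbdry}. On $\Gamma$ we have $Z_{c_2}\le Z_c<0$ by \eqref{shift}. Lemma \ref{lem-touch} now gives $Z_{c_2}\equiv0$ in $O'$, which contradicts $Z_{c_2}<0$ on $\Gamma$.
\end{proof}

\begin{remark}
The hypotheses $b''\ge0$ and $a\le0$ entered only through the inequality $b(t)-tb'(t)\ge a$. For a body that satisfies Definition \ref{def-body} apart from $b''\ge0$, this inequality still holds once $d_0$ is large. So a convex shock does not require a convex body, which answers a question raised in \cite[\S1]{BX}.
\end{remark}

\section{Non-convexity for $d_0<b_0$ (Proof of Theorem \ref{thm-main}\,(c))}\label{sec-nonconvex}

We first identify the slope of the shock to leading order in $m$. The sign of $a$ is arbitrary in the following lemma.

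\begin{lemma}\label{lem-limit}
Consider entropy solutions for a sequence $\eps\to0$ that satisfy \emph{(i)} and \emph{(iv)} of Theorem \ref{thm-main} with a common constant. Along a subsequence, $(f'-s)/m$ converges locally uniformly on $[0,\infty)$ to a function $H$. This function does not depend on $\beta$ or on the sequence, and
\begin{equation}\label{H}
H(t)=\frac{\kappa\,a}{(\frac\pi2-\tw)\,\rho_0\sqrt{2B_0}}\;\frac1t+O(t^{-2})\qquad\text{as }t\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1.} By (iv), $|\bu|\le Cm$, so $\rho$ is close to $\rho_0$. As $\Om_f$ is simply connected, each solution has the form \eqref{ansatz} with $\Psi(a,0)=0$, and $(f,\Psi)$ solves Problem \ref{prob-fbp}. By (iv) and (N2), $\nabla(\Psi-\Psi_0)$ is bounded in $X^1_{\beta-1}$. Integration from $(a,0)$ shows that $\Psi-\Psi_0$ is bounded in $X^2_\beta(\Om_f)$.

Let $G=(f-a)/m$, and let $T_G$ be given by \eqref{T} on $D^+$. Then $T_G$ tends to the identity in $C^2$ on bounded sets. Along a subsequence, $(\Psi-\Psi_0)\circ T_G$ converges in $C^2$ on bounded sets to some $v\in X^2_\beta(D^+)$. Passing to the limit in \eqref{eq-pde}--\eqref{eq-shock}, and using \eqref{Psi0}, we get
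\[
\Delta v=0\ \text{ in }D^+,\qquad v=0\ \text{ on }y_1=a,\qquad v=\kappa(y_1-a)-y_2\ \text{ on the rest of }\der D^+ .
\]
By Lemma \ref{lem-PL}, this problem has at most one solution in $\bigcup_{0<\beta<1}X^2_\beta(D^+)$. Furthermore,
\[
\frac{f'(t)-s}m=S\bigl(\nabla\Psi(f(t),t)\bigr)-S(\nabla\Psi_0)\ \longrightarrow\ -\frac{v_{y_1}(a,t)}{\rho_0\sqrt{2B_0}}=:H(t).
\]

\textbf{2.} Use polar coordinates $y=(a,\kappa a)+r(\sin\phi,\cos\phi)$, and put $\omega=\frac\pi2-\tw$. For large $r$, the domain $D^+$ coincides with the sector $0<\phi<\omega$. There $v=0$ on $\phi=0$ and $v=-\kappa a$ on $\phi=\omega$. So $v+\kappa a\phi/\omega$ is harmonic, vanishes on both sides of the sector, and is $O(r^\beta)$.

Since $\pi/\omega>2>\beta$, the sine series of this function contains only the decaying modes $r^{-j\pi/\omega}\sin(j\pi\phi/\omega)$ with $j\ge1$. Its gradient is therefore $O(r^{-3})$. On $\phi=0$ we have $\der_{y_1}=r^{-1}\der_\phi$ and $r=t-\kappa a$. Hence $v_{y_1}(a,t)=-\kappa a/(\omega t)+O(t^{-2})$, which is \eqref{H}.
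\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}\,(c)]
Here $a>0$. If the assertion fails, there is a sequence of solutions as in Lemma \ref{lem-limit}, each with $f''\ge0$. By (iv), $f'(t)\to s$ as $t\to\infty$, so convexity forces $f'\le s$. Hence $H\le0$. But \eqref{H} gives $H(t)>0$ for large $t$.
\end{proof}

\begin{remark}\label{rem-beta}
If $d_0\ne b_0$, the constant $C$ in (iv) cannot be independent of $\beta$. Otherwise Lemma \ref{lem-limit} would give $|\int_0^tH|\le C(1+t)^\beta$ for every $\beta\in(0,1)$, and $\int_0^tH$ would be bounded. By \eqref{H}, its absolute value grows like $\log t$.
\end{remark}

\begin{remark}
The proof of (c) does not depend on locating the gap in \cite{BX}. The step we could not confirm is Step 4 in the proof of Lemma 6.5 there. It excludes a local extremum of the speed at the corner between the shock and the artificial cut-off boundary, where the speed is only known to be H\"older continuous.
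\end{remark}

\begin{thebibliography}{9}

\bibitem{BX} M. Bae and W. Xiang, \emph{Detached shock past a blunt body}, Acta Appl. Math. \textbf{188} (2023); arXiv:1909.13281. Statement numbers and our comments refer to the arXiv version.

\bibitem{CFX} G.-Q. Chen, M. Feldman and W. Xiang, \emph{Convexity of self-similar transonic shocks and free boundaries for the Euler equations for potential flow}, Arch. Ration. Mech. Anal. \textbf{238} (2020), 47--124.

\bibitem{CCJ} J. Chen, C. Christoforou and K. Jegdi\'c, \emph{Existence and uniqueness analysis of a detached shock problem for the potential flow}, Nonlinear Anal. \textbf{74} (2011), 705--720.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{E} V. W. Elling, \emph{Weak-type bow shocks}, arXiv:2611.28698 (2026).

\bibitem{G} D. Gilbarg, \emph{Jets and cavities}, in: Handbuch der Physik, Vol. IX, Springer, Berlin, 1960, 311--445.

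\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\end{thebibliography}

\end{document}
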